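# A short proof of the Asmussen–Foss theorem on exceedance times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asmussen and Foss found the conditional limit law of the time at which a process with heavy-tailed regenerative increments first exceeds a high level. We prove their theorem from two one-sided estimates. The only inputs beyond elementary probability are the law of large numbers and two basic properties of subexponential distributions. In particular, we do not quote the asymptotics of the exceedance probability. They follow from the same two estimates.

## 1. The theorem

Let $Z$ be a process in discrete or continuous time with $Z(0)=0$. Assume that random times $0=T_0\le T_1\le\cdots$ split it into i.i.d. cycles

$$\Big(R_n,\ \big(Z(T_{n-1}+s)-Z(T_{n-1})\big)_{0\le s\le R_n}\Big),\qquad R_n=T_n-T_{n-1},\quad n\ge1,$$

with $\mu=\mathbb E R_1\in(0,\infty)$. For the path of cycle $n$, let

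- $\xi_n$ be its final value;
- $\xi_n^*$ be its supremum (see Remark 2 concerning the endpoint);
- $t_n(z)$ be its first passage time above $z$, or $R_n$ if it does not exceed $z$.

Write $\xi=\xi_1$, $\xi^*=\xi_1^*$, and

$$M=\sup_{t\ge0}Z(t),\qquad \tau=\tau(x)=\inf\{t:Z(t)>x\}.$$

A distribution $H$ on $[0,\infty)$ is *subexponential* if its tail is positive and $\overline{H*H}(x)\sim2\overline H(x)$. Unless stated otherwise, limits are taken as $x\to\infty$. The hypotheses are those of [1].

**(H1)** $\mathbb E\xi=-a\in(-\infty,0)$ and $\mathbb P(\xi>x)\sim\mathbb P(\xi^*>x)\sim\overline F(x)$, where $\overline{F^I}(x)=\min\big(1,\int_x^\infty\overline F(y)\,dy\big)$ is a subexponential tail.

**(H2)** There are a positive function $e(x)\uparrow\infty$ and a finite random variable $W\ge0$ such that

$$\frac{\overline{F^I}(x+te(x))}{\overline{F^I}(x)}\to\mathbb P(W>t)\quad\text{for all }t>0,\qquad\limsup\frac{e(x+e(x))}{e(x)}<\infty.$$

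**(H3)** $\mathbb P\big(t_1(x)>ye(x)\mid\xi>x\big)\to0$ for every $y>0$.

**Theorem** (Asmussen and Foss [1, Theorem 1.3]). *Under (H1)–(H3), the conditional distribution of $\tau/e(x)$ given $M>x$ converges to the distribution of $\mu W/a$.*

### Previous proofs

The random walk case is due to Asmussen and Klüppelberg [2]. The only proof of the general theorem that I know is the one in [1]. It has two layers.

The first layer is the quoted tail theorem

$$\mathbb P(M>x)\sim\overline{F^I}(x)/a.\tag{1}$$

For random walks this is the Pakes–Veraverbeke theorem [8, 10]. The regenerative version is due to Asmussen, Schmidli and Schmidt [3]; see also [9], and [5] for modulated walks. Even for random walks, the upper bound in (1) takes work.

- The classical proof uses ladder heights.
- Zachary's elementary proof [11] uses successive crossings of a tilted line, a geometric sum, and Kesten's bound on convolution powers.
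- The martingale proof of Denisov and Wachtel [4] avoids geometric sums, but needs the stronger hypothesis that $F$ is strong subexponential.

The second layer passes from (1) to $\tau$ in seven steps (Proposition 3.2, Lemmas 3.3 and 3.4, Theorems 3.5 and 4.1, and Lemmas 5.1 and 5.2 of [1]). These establish asymptotic equivalences of events, transfer a limit law through three auxiliary passage times, and prove a law of large numbers under the conditioning. The proof of Theorem 4.1 is left there as a modification of earlier calculations.

### What is new

The theorem is not new. The contribution is a proof that replaces each layer by one short lemma.

**Lemma 1** gives the sharp upper bound in (1), directly for the regenerative process and under (H1) alone. Integrating the one-cycle equation for $M$ gives the convolution inequality (3) below, which is a contraction because the drift is negative. No stopping times, geometric sums or higher convolution powers appear, and there is no reduction to a random walk theorem. I have not found this argument in the literature.

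**Lemma 2** bounds from below the unconditional probability that $\tau/e(x)$ lies in a given interval. By Lemma 1, these lower bounds account for all the mass. Thus no auxiliary passage time is needed, and the conditioning enters only through a final division.

The ideas have the following sources. The equation for $M$ is used in [9]. The stationary Lindley equation is used to prove the *lower* bound in (1) for random walks in [6, Theorem 5.1]. The boundedness step in Lemma 1 resembles the usual proof of Kesten's bound. Lemma 2 is the standard single-big-jump bound, in the form given in [11], with the time recorded. The principle that such events exhaust $\{M>x\}$ appears in [1, 6, 7].

The separate result of [1] on modulated random walks (Theorem 3.5) is neither used nor reproved here.

## 2. Proof

We use two basic facts [6, Lemma 3.2 and Corollary 3.13]. A subexponential tail satisfies $\overline H(x+L)\sim\overline H(x)$ for every fixed real $L$. A tail asymptotic to a positive multiple of a subexponential tail is subexponential.

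By the second fact, we may take $F$ to be the law of $\xi$. For $x\ge0$ put

$$I(x)=\int_x^\infty\overline F(y)\,dy,\qquad I^*(x)=\int_x^\infty\mathbb P(\xi^*>y)\,dy,\qquad m=I(0)=\mathbb E\xi^+.$$

Then $I^*\sim I$, and the distribution on $[0,\infty)$ with density $\overline F/m$ is subexponential. The first fact and the definition give

$$I(x+L)\sim I(x)\quad(L\in\mathbb R),\qquad\int_0^xI(x-y)\overline F(y)\,dy\sim mI(x).\tag{2}$$

Let $S_n=Z(T_n)$. Since $\mathbb E\xi^*=I^*(0)<\infty$, the strong law gives $S_n/n\to-a$, $T_n/n\to\mu$ and $\xi_n^*/n\to0$ almost surely. Hence $M=\sup_{n\ge0}(S_n+\xi_{n+1}^*)$ is almost surely finite. The function $\psi(x)=\mathbb P(M>x)$ therefore tends to $0$ at infinity. It equals $1$ for $x<0$.

### The upper bound

**Lemma 1.** *Under (H1), $\limsup\psi(x)/I(x)\le1/a$.*

*Proof.* Splitting off the first cycle gives $M=\max(\xi^*,\xi+M')$, where $M'\ge0$ is a copy of $M$ independent of that cycle. Both entries of the maximum are at least $\xi$. By inclusion–exclusion,

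$$\psi(z)\le\mathbb P(\xi^*>z)+\mathbb E\psi(z-\xi)-\overline F(z).$$

Subtract $\psi(z)$ and integrate over $z>x$, where $x\ge0$. Since $\psi(\infty)=0$, for each real $s$ we have

$$\int_x^\infty\big[\psi(z-s)-\psi(z)\big]\,dz=\int_0^s\psi(x-y)\,dy.$$

The integrand on the left has constant sign, and the integral has modulus at most $|s|$. So Fubini's theorem applies and gives

$$0\le I^*(x)-I(x)+\mathbb E\int_0^\xi\psi(x-y)\,dy.$$

In the last expectation, positive values of $\xi$ contribute

$$\int_0^\infty\psi(x-y)\overline F(y)\,dy=\int_0^x\psi(x-y)\overline F(y)\,dy+I(x).$$

For any $K>0$, negative values contribute at most $-c_K\psi(x+K)$, where $c_K=\mathbb E\min(\xi^-,K)$. Thus

$$c_K\,\psi(x+K)\le\int_0^x\psi(x-y)\overline F(y)\,dy+I^*(x).\tag{3}$$

As $K\to\infty$, we have $c_K\uparrow\mathbb E\xi^-=m+a$. Fix $K$ with $c_K>m$.

Put $r=\psi/I$, which is bounded on bounded subsets of $[0,\infty)$. Fix $L\ge0$ and split the integral in (3) at $y=x-L$. For $x\ge L$, it is at most

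$$\Big(\sup_{[L,x]}r\Big)\int_0^xI(x-y)\overline F(y)\,dy+I(x-L)-I(x).$$

Dividing (3) by $I(x+K)$ and using (2), we get

$$c_K\,r(x+K)\le\big(m+o(1)\big)\sup_{[L,x]}r+1+o(1).\tag{4}$$

First take $L=0$. Since $c_K>m$, there are $\theta\in(0,1)$ and $C$ such that $r(z)\le\theta\sup_{[0,z]}r+C$ for all large $z$. After enlarging $C$, this holds for all $z\ge0$. Taking the supremum over $z\in[0,x]$ gives $\sup_{[0,x]}r\le C/(1-\theta)$. Hence $\ell=\limsup r(x)$ is finite.

Now let $x\to\infty$ and then $L\to\infty$ in (4). This gives $c_K\ell\le m\ell+1$. Letting $K\to\infty$ gives $a\ell\le1$. ∎

### The lower bound

Write $e=e(x)$ and $g(t)=\lim I(x+te)/I(x)$. Thus $g(0)=1$, and $g(t)=\mathbb P(W>t)$ for $t>0$.

**Lemma 2.** *Assume (H1)–(H3). Let $0\le u<v<\infty$, and let $J\subset\mathbb R$ be an open interval containing $[\mu u/a,\mu v/a]$. Then*

$$\liminf\frac{\mathbb P(\tau/e\in J)}{I(x)}\ge\frac{g(u)-g(v)}a.$$

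*Proof.* Fix $0<\varepsilon<\min(1,\mu)$ and put $b=a+\varepsilon$. By the strong law and the finiteness of $M$, there is an $L>0$ such that, for all $x\ge L$ and all $n\ge0$, the event

$$A_n=\big\{Z\le x\text{ on }[0,T_n],\quad S_n\ge-L-bn,\quad|T_n-\mu n|\le L+\varepsilon n\big\}$$

has probability at least $1-\varepsilon$. From now on consider only the integers $n$ with $ue\le bn\le ve$. Put

$$z_n=x+L+bn,\qquad B_n=\big\{\xi_{n+1}>z_n,\quad t_{n+1}(z_n)\le\varepsilon e\big\}.$$

The event $A_n$ depends on the first $n$ cycles and $B_n$ on the next one, so they are independent.

On $A_n\cap B_n$, cycle $n+1$ is the first in which $Z$ exceeds $x$. Hence these intersections are disjoint. On each of them $T_n\le\tau\le T_n+\varepsilon e$, so

$$\frac{(\mu-\varepsilon)u}{b}-\frac Le\ \le\ \frac\tau e\ \le\ \frac{(\mu+\varepsilon)v}{b}+\varepsilon+\frac Le.$$

If $\varepsilon$ is small enough, this forces $\tau/e\in J$ for all large $x$.

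Next, $e(x+ke(x))=O(e(x))$ for each integer $k\ge0$. This follows from (H2) by induction, because $e$ is nondecreasing and $w=x+ke(x)$ satisfies $x+(k+1)e(x)\le w+e(w)$. For large $x$ we have $x\le z_n\le x+(v+1)e(x)$, so $e(z_n)=O(e(x))$ uniformly in $n$. Applying (H3) at level $z_n$ gives $\mathbb P(B_n)\ge(1-\varepsilon)\overline F(z_n)$ for all our $n$, once $x$ is large.

Finally, $b\overline F(z_n)\ge I(z_n)-I(z_n+b)$, and these differences telescope. For large $x$,

$$\mathbb P(\tau/e\in J)\ge(1-\varepsilon)^2\sum_n\overline F(z_n)\ge\frac{(1-\varepsilon)^2}{b}\big[I(x+ue+L+b)-I(x+ve)\big].$$

By (2), the bracket equals $\big(g(u)-g(v)+o(1)\big)I(x)$. Let $\varepsilon\downarrow0$. ∎

### Proof of the theorem

We have $\{\tau<\infty\}=\{M>x\}$. Dividing the bound of Lemma 2 by that of Lemma 1 gives

$$\liminf\mathbb P(\tau/e\in J\mid M>x)\ge g(u)-g(v).$$

Let $t>0$ satisfy $\mathbb P(W=t)=0$. First take $J=(-1,\mu t/a)$, $u=0$ and $v\uparrow t$. Then take $J=(\mu t/a,\infty)$, $u\downarrow t$ and $v\to\infty$. We obtain

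$$\liminf\mathbb P(\tau/e<\mu t/a\mid M>x)\ge\mathbb P(W<t),$$

$$\liminf\mathbb P(\tau/e>\mu t/a\mid M>x)\ge\mathbb P(W>t).$$

The two events are disjoint and the two lower bounds sum to $1$. Hence both conditional probabilities converge to their lower bounds. Such $t$ are dense in $(0,\infty)$ and all the variables are nonnegative, so the theorem follows. ∎

## 3. Remarks

These remarks are not needed for the proof.

**Remark 1 (the tail theorem).** Lemma 2 with $J=\mathbb R$, $u=0$ and $v\to\infty$, together with Lemma 1, gives (1). To obtain (1) from (H1) alone, delete the condition on $t_{n+1}$ from $B_n$ and sum over all $n\ge0$. This gives $\psi(x)\ge(1-\varepsilon)I(x+L)/b$ for $x\ge L$. So the argument also proves the Pakes–Veraverbeke and Asmussen–Schmidli–Schmidt theorems. The hypothesis on $\xi^*$ was used only in the weaker integrated form $I^*\sim I$.

**Remark 2 (the endpoint of a cycle).** We take $\xi^*$ over the closed cycle, so that $\xi^*\ge\xi$. This is the convention in the first displayed cycle supremum of [1] and in its definition of $t_i$, and it makes the random walk a special case. Theorem 1.1 of [1] writes the supremum over the half-open cycle. The two agree unless $Z$ jumps upward at a regeneration time. If such jumps are allowed, the endpoint must be included, as the following example shows.

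Let $\mathbb P(X>x)=x^{-2}$ for $x\ge1$. Let a cycle have one of three equally likely types, chosen independently of $X$:

1. It stays at $0$ for time $1$ and ends with a jump of $X$.
2. It stays at $0$ for time $1$ and ends with a jump of $-3$.
3. It stays at $0$ for time $X^{3/2}$, then at $X$ for time $1$, and ends by returning to $0$.

Then $\mu<\infty$ and $a=1/3$. With the half-open supremum, (H1)–(H3) hold for $e(x)=x$. For the closed supremum we have $I^*\sim2I$, so the proof of Lemma 1 gives $\psi=O(I)$. Now replace $B_n$ by the event that cycle $n+1$ has type 3 with $X>z_n$. Summing over $n\ge0$ gives

$$\mathbb P(x^{3/2}\le\tau<\infty)\ge(1-\varepsilon)I(x+L)/b$$

for large $x$. Thus the conditional laws of $\tau/x$ given $M>x$ are not tight.

## References

[1] S. Asmussen and S. Foss, On exceedance times for some processes with dependent increments, *J. Appl. Probab.* 51 (2014), 136–151. Statement numbers refer to arXiv:1205.5793.

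[2] S. Asmussen and C. Klüppelberg, Large deviations results for subexponential tails, with applications to insurance risk, *Stochastic Process. Appl.* 64 (1996), 103–125.

[3] S. Asmussen, H. Schmidli and V. Schmidt, Tail probabilities for non-standard risk and queueing processes with subexponential jumps, *Adv. Appl. Probab.* 31 (1999), 422–447.

[4] D. Denisov and V. Wachtel, Martingale approach to subexponential asymptotics for random walks, *Electron. Commun. Probab.* 17 (2012), no. 6, 1–9.

[5] S. Foss, T. Konstantopoulos and S. Zachary, Discrete and continuous time modulated random walks with heavy-tailed increments, *J. Theoret. Probab.* 20 (2007), 581–612.

[6] S. Foss, D. Korshunov and S. Zachary, *An Introduction to Heavy-Tailed and Subexponential Distributions*, 2nd ed., Springer, 2013.

[7] D. Korshunov, On subexponential tails for the maxima of negatively driven compound renewal and Lévy processes, *Stochastic Process. Appl.* 128 (2018), 1316–1332.

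[8] A. G. Pakes, On the tails of waiting-time distributions, *J. Appl. Probab.* 12 (1975), 555–564.

[9] Z. Palmowski and B. Zwart, Tail asymptotics of the supremum of a regenerative process, *J. Appl. Probab.* 44 (2007), 349–365.

[10] N. Veraverbeke, Asymptotic behaviour of Wiener–Hopf factors of a random walk, *Stochastic Process. Appl.* 5 (1977), 27–37.

[11] S. Zachary, A note on Veraverbeke's theorem, *Queueing Systems* 46 (2004), 9–14.
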